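\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\B}{\mathcal B}
\newcommand{\bOm}{\boldsymbol\Omega}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\bnu}{\boldsymbol\nu}
\begin{document}

\begin{center}
{\large\bf GYROSCOPIC PRECESSION ON NON-UNIFORM CIRCULAR ORBITS AND THE INTRINSIC EQUATOR OF A BLACK HOLE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The Frenet-Serret description of gyroscopic precession is extended to circular orbits of arbitrarily varying speed in stationary, axisymmetric spacetimes. The circles on which the precession is integrable by quadratures for every speed law are determined completely. Under orthogonal transitivity they are the zeros of one magnetic component of the Weyl tensor. Every asymptotically flat black hole with a non-degenerate spherical horizon is shown to possess a connected set of such zeros, containing light rings of both senses and, under orthogonal transitivity, a non-precessing orbit of every non-zero speed. More generally, every combination of non-zero speed and torsion-to-curvature ratio found on the Schwarzschild equator recurs with vanishing second torsion, and no other combination is universal. Neither field equations nor reflection symmetry are assumed. The results are specialized to the Kerr-Newman, Kerr, Schwarzschild, De Sitter and G\"odel spacetimes.
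\end{abstract}

\section{Introduction}

A gyroscope carried around a black hole responds to its own acceleration, to the curvature of space and to the dragging of inertial frames. Iyer and Vishveshwara \cite{iv} showed that on a circular orbit of constant angular speed these effects are contained in three constants, the Frenet-Serret curvature $\kappa$ and the torsions $\tau_1$, $\tau_2$. Their formulae are most informative on the equatorial plane of the Kerr family. There $\tau_2$ vanishes and the axis of precession is the same for all speeds. There too lie the circular geodesics, and the orbits on which gyroscopes do not precess at all. This picture rests on two restrictions. The speed is constant, and the equator is supplied by the reflection symmetry of a known metric.

We remove both restrictions. When the speed varies the precession axis generally moves, and rotations at different instants do not commute. We find exactly those circles on which the motion of the spin can nevertheless be integrated for every speed law. We then prove that a black hole must possess such circles if its symmetries are orthogonally transitive. They form an intrinsic equator, which carries a non-precessing orbit of every speed and exists whether or not there is a plane of symmetry. The orbits with $\tau_2=0$ turn out to be equally universal.

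Section 2 derives the precession vector and relates it to the curvature tensor. Section 3 gives the criterion for integrability, result (I), and an exact solution for a change of speed on a circle where the criterion fails. Section 4 contains the existence theorems for general black holes, results (II)--(IV). Section 5 treats particular spacetimes and shows that the existence theorems are sharp. Section 6 sums up.

Uniform circular orbits have been analysed in detail since \cite{iv}, notably in \cite{bjm,bccj,page}. For constant speed and orthogonal transitivity, the kinematical formulae of section 2.2 are equivalent to those of these papers. Equatorial non-precessing orbits are known as extremally accelerated observers \cite{page,sem}, and Page \cite{page} also studied a locally defined generalization of the equatorial plane. Instantaneous precession rates are available for general world lines \cite{jon,maj}, and the transport has been integrated along all Kerr geodesics \cite{marck,vdm}. The closest existence theorem is that of Cunha and Herdeiro \cite{ch}, who obtained one light ring of each sense without assuming reflection symmetry. We borrow their contour argument. Their theorem concerns the two points $(\mu,\nu)=(1,\pm1)$ of the half-plane of parameters treated in section 4. The topological analysis of timelike circular geodesics in \cite{wl} is equatorial, and without reflection symmetry equatorial geodesics need not exist \cite{dm}. To our knowledge the criterion (I) and the existence statements in (II)--(IV), beyond that of the light rings, are new.

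The signature is $(-,+,+,+)$, opposite to that of \cite{iv}, and the metric is smooth. An overdot is the covariant derivative with respect to proper time $\tau$. Indices $A,B$ take the values $1,2$, with $\epsilon_{12}=1$, and ${\bf x}\wedge{\bf y}=x_1y_2-x_2y_1$.

\section{Circular Orbits with Arbitrary Speed}

\subsection{The adapted frame}

Let $\xi$ and $\eta$ be the commuting stationary and axial Killing vectors. We work where $\eta$ is spacelike and the two span a timelike plane. Put
\begin{equation}
R^2=\eta\cdot\eta,\qquad \varpi=-\frac{\xi\cdot\eta}{R^2},\qquad N^2=-(\xi+\varpi\eta)\cdot(\xi+\varpi\eta).
\end{equation}
Then $n=(\xi+\varpi\eta)/N$ is the four-velocity of the zero angular momentum observer and $m=\eta/R$ is the azimuthal unit vector. Complete them to an orthonormal frame by vectors $E_1,E_2$ that commute with $\xi$ and $\eta$. An orbit of the two symmetries, that is, the history of a ring at fixed $(r,\theta)$, will be called a \emph{circle}.

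Commuting Killing vectors $K,K'$ satisfy $\nabla_KK'=-\frac12\nabla(K\cdot K')$. On a given circle, $n$ and $m$ coincide with the Killing vectors obtained by freezing their coefficients. Applying the identity to these gives
\begin{equation}
\nabla_nn={\bf f},\qquad \nabla_mm=-{\bf k},\qquad \nabla_nm=\nabla_mn={\bf h},\label{con1}
\end{equation}
where
\begin{equation}
{\bf f}=\nabla\ln N,\qquad {\bf k}=\nabla\ln R,\qquad {\bf h}=\frac{R}{2N}\nabla\varpi
\end{equation}
lie in the plane of $E_1,E_2$. By orthonormality,
\begin{align}
\nabla_nE_A&=f_A\,n-h_A\,m+t_n\,\epsilon_{AB}E_B,\nonumber\\
\nabla_mE_A&=h_A\,n+k_A\,m+t_m\,\epsilon_{AB}E_B.\label{con2}
\end{align}
For a Killing vector $K$ in the span of $\xi,\eta$ we have $E_2\cdot\nabla_KE_1=E_2\cdot\nabla_{E_1}K=-\frac12K\cdot[E_1,E_2]$. Hence
\begin{equation}
t_n=-\tfrac12\,n\cdot[E_1,E_2],\qquad t_m=-\tfrac12\,m\cdot[E_1,E_2].
\end{equation}
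Orthogonal transitivity, assumed in \cite{iv}, is the condition $t_n=t_m=0$. We impose it only where stated.

\subsection{The precession vector and the torsions}

A world line confined to a circle has four-velocity $u$ and direction of motion $E_3$ given by
\begin{equation}
u=\cosh\psi\;n+\sinh\psi\;m,\qquad E_3=\sinh\psi\;n+\cosh\psi\;m.
\end{equation}
The \emph{speed law} $\psi(\tau)$ is arbitrary. We write $v=\tanh\psi$ and $\gamma=\cosh\psi$, so that the angular velocity is $\varpi+vN/R$. From eq.(\ref{con1}),
\begin{equation}
\dot u=\dot\psi\,E_3+{\bf A},\qquad \dot E_3=\dot\psi\,u+{\bf W},
\end{equation}
with
\begin{align}
{\bf A}&=\gamma^2\left[{\bf f}+2v\,{\bf h}-v^2{\bf k}\right],\label{A}\\
{\bf W}&=\gamma^2\left[v({\bf f}-{\bf k})+(1+v^2){\bf h}\right]=e^{2\psi}{\bf p}_++e^{-2\psi}{\bf p}_-,\label{W}\\
{\bf p}_\pm&=\tfrac12{\bf h}\pm\tfrac14({\bf f}-{\bf k})=\frac{R}{4N}\nabla\Big(\varpi\pm\frac NR\Big).
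\end{align}

The spin ${\bf S}$ of a gyroscope is orthogonal to $u$ and Fermi-Walker transported, so its derivative is parallel to $u$. Its components in the right-handed triad $(E_1,E_2,E_3)$ therefore obey $dS_i/d\tau={\bf S}\cdot\dot E_i$. Explicitly, $dS_3/d\tau={\bf W}\cdot{\bf S}$ and $dS_A/d\tau=-W_AS_3+T\epsilon_{AB}S_B$, where $T=t_n\cosh\psi+t_m\sinh\psi$. In vector form,
\begin{equation}
\frac{d{\bf S}}{d\tau}=\bOm(\psi)\times{\bf S},\qquad \bOm={\bf W}\times E_3-T\,E_3.\label{spin}
\end{equation}
The tangential acceleration $\dot\psi$ has dropped out.

Orbits with constant $\psi$ are the quasi-Killing trajectories of \cite{iv}, and we call them \emph{uniform}. For these $\kappa=|{\bf A}|$ and $e_{(1)}={\bf A}/\kappa$. The Frenet-Serret vectors have constant components in our triad, so $\bOm=-(\tau_2e_{(1)}+\tau_1e_{(3)})$ and
\begin{equation}
\tau_2=\frac{{\bf W}\wedge{\bf A}}{\kappa},\qquad \tau_1^2=\frac{({\bf W}\cdot{\bf A})^2}{\kappa^2}+T^2.\label{tors}
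\end{equation}
We keep this as the definition of $\tau_2$ when $\tau_1=0$. The equation ${\bf W}=0$ says that a gyroscope pointing along the direction of motion continues to do so. Under orthogonal transitivity it says that there is no precession at all relative to the triad.

\subsection{Curvature and precession}

Let $\mathcal R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Scalar products of invariant vectors $V,V'$ are constant on a circle, and $[n,m]=0$. Therefore
\begin{equation}
V'\cdot\mathcal R(n,m)V=\nabla_mV'\cdot\nabla_nV-\nabla_nV'\cdot\nabla_mV.
\end{equation}
Substituting eqs.(\ref{con1}) and (\ref{con2}), we obtain
\begin{align}
\B&\equiv E_2\cdot\mathcal R(n,m)E_1={\bf h}\wedge({\bf f}-{\bf k})=-4\,{\bf p}_+\wedge{\bf p}_-,\label{B}\\
\mathcal E&\equiv n\cdot\mathcal R(n,m)m={\bf f}\cdot{\bf k}+|{\bf h}|^2.\label{E}
\end{align}
Both are unchanged if $(n,m)$ is replaced by $(u,E_3)$. Thus $\mathcal E$ is the tidal component of the curvature along the direction of motion. The four vectors in $\B$ are mutually orthogonal, so the Ricci tensor does not contribute to it. Up to sign, $\B$ is the magnetic part of the Weyl tensor along the direction of motion.

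\section{Integration of the Precession}

We say that a solution of eq.(\ref{spin}) is given by \emph{quadratures} if it is built from $e^\psi$ by finitely many algebraic operations, integrations and exponentiations. The following criterion holds.

\medskip\noindent
{\bf (I)} \emph{On a given circle, eq.(\ref{spin}) is solvable by quadratures for every speed law if and only if}
\begin{equation}
\B=t_n=t_m=0\qquad\mbox{\emph{or}}\qquad {\bf p}_+={\bf p}_-=0.\label{crit}
\end{equation}
\emph{Under orthogonal transitivity the condition is $\B=0$. If it fails, there is an elementary speed law for which no non-zero solution is given by quadratures.}

\subsection{Circles with a fixed axis}

The functions $e^{\pm2\psi}$, $\cosh\psi$ and $\sinh\psi$ are linearly independent. The vectors $\bOm(\psi)$ therefore span the same space as ${\bf p}_\pm\times E_3$, $t_nE_3$ and $t_mE_3$. By eq.(\ref{B}), this space has dimension at most one precisely when (\ref{crit}) holds.

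In that case the spin turns about a fixed axis. If ${\bf p}_\pm=0$, the axis is $E_3$ and the angle is $-\int T\,d\tau$. Otherwise $T=0$ and ${\bf p}_\pm=p_\pm{\bf d}$ for a unit vector ${\bf d}$. The axis is then ${\bf d}\times E_3$ and the angle is
\begin{equation}
\Phi=p_+\int e^{2\psi}d\tau+p_-\int e^{-2\psi}d\tau.\label{Phi}
\end{equation}
This proves the sufficiency of (\ref{crit}).

\subsection{Circles with a moving axis}

If (\ref{crit}) fails, choose $\psi_0,\psi_1$ such that $\bOm(\psi_0)$ and $\bOm(\psi_1)$ are linearly independent. For a constant $L>0$, take the speed law
\begin{equation}
e^\psi=(1-x)e^{\psi_0}+xe^{\psi_1},\qquad x=\frac1{1+e^{-\tau/L}}.
\end{equation}
With $\bsig$ the Pauli matrices, eq.(\ref{spin}) is solved by ${\bf S}\cdot\bsig=U({\bf S}_0\cdot\bsig)U^{-1}$, where ${\bf S}_0$ is constant and
\begin{equation}
\frac{dU}{dx}=-\frac{iL}{2}\,\frac{{\bf G}(x)\cdot\bsig}{x(1-x)}\,U.\label{U}
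\end{equation}
Here ${\bf G}=\bOm$ is a real rational function of $x$, regular on $[0,1]$. Write ${\bf G}_j={\bf G}(j)$ for $j=0,1$.

The points $x=0,1$ are regular singular points with imaginary exponent differences. There are thus Frobenius solutions
\begin{equation}
U_0=H_0(x)\,x^{-iL{\bf G}_0\cdot\bsig/2},\qquad U_1=H_1(x)\,(1-x)^{iL{\bf G}_1\cdot\bsig/2},
\end{equation}
with $H_j$ holomorphic near $x=j$ and $H_j(j)=1$. On $(0,1)$ the matrices $U_j^\dagger U_j$ and the determinants $\det U_j$ are constant, and they tend to $1$ as $x\to j$. Hence $U_0=U_1C$ with $C\in SU(2)$. The monodromy matrices of $U_0$ around the two points are
\begin{equation}
M_0=\exp(\pi L|{\bf G}_0|\,\bnu_0\cdot\bsig),\qquad M_1=\exp(-\pi L|{\bf G}_1|\,\bnu_1\cdot\bsig),\label{mono}
\end{equation}
where the real unit vectors $\bnu_j$ are defined by
\[
\bnu_0={\bf G}_0/|{\bf G}_0|,\qquad \bnu_1\cdot\bsig=C^{-1}({\bf G}_1\cdot\bsig)C/|{\bf G}_1|.
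\]
The angle $\Theta$ between $\bnu_0$ and $\bnu_1$ has a direct meaning. A gyroscope that starts along the initial precession axis ends on a cone of half-angle $\Theta$ about the final axis.

The $H_j$ depend analytically on $L$ and equal $1$ at $L=0$. Hence $C\to1$ as $L\to0$, and $0<\Theta<\pi$ for small $L$.

The differential Galois group of eq.(\ref{U}) is an algebraic subgroup of $SL(2,\mathbb C)$ containing the monodromy matrices \cite{vps}. Each $M_j$ has infinite order, so the Lie algebra of the group contains $\bnu_0\cdot\bsig$ and $\bnu_1\cdot\bsig$. These generate $sl(2,\mathbb C)$. The group of eq.(\ref{spin}) is consequently $SO(3,\mathbb C)$, which is connected, non-solvable and irreducible on $\mathbb C^3$. By Picard-Vessiot theory, an irreducible system with one non-zero solution by quadratures has all its solutions of that kind, and the identity component of its group is then solvable \cite{vps}. There is therefore no such solution, and (I) is proved.

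\subsection{An exact transition between two speeds}

Assume orthogonal transitivity and $\B\ne0$. The tilt $\Theta$ can then be found exactly for the speed law
\begin{equation}
e^{4\psi}=(1-x)e^{4\psi_0}+xe^{4\psi_1},\qquad \frac{dx}{d\tau}=\frac{x(1-x)}{L}\,e^{-2\psi},
\end{equation}
with any $\psi_0\neq\psi_1$ and $L>0$. Eq.(\ref{U}) holds again, now with ${\bf G}=(e^{4\psi}{\bf p}_++{\bf p}_-)\times E_3$, which is linear in $x$. This is the hypergeometric two-level model of Demkov and Kunike \cite{dk}.

The only other singular point is $x=\infty$, where the monodromy has eigenvalues $\exp(\pm\pi L|{\bf G}_1-{\bf G}_0|)$. Equating their sum to ${\rm tr}\,M_0M_1$ gives
\begin{equation}
\cos\Theta=\frac{\cosh\ell_0\cosh\ell_1-\cosh\ell}{\sinh\ell_0\sinh\ell_1},\label{cos}
\end{equation}
where
\[
\ell_j=\pi L\,\big|e^{4\psi_j}{\bf p}_++{\bf p}_-\big|,\qquad \ell=\pi L\,\big|e^{4\psi_1}-e^{4\psi_0}\big|\,|{\bf p}_+|.
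\]
Eq.(\ref{cos}) is the law of cosines for a hyperbolic triangle with sides $\ell_0,\ell_1,\ell$. The triangle is non-degenerate because $\B\neq0$. A sudden change of speed gives the Euclidean angle between the two axes. A slow change gives a tilt that is exponentially small in $L$, but never zero.

\section{Stationary Axially Symmetric Black Holes}

We now consider a black hole exterior whose circles are labelled by $r>r_H$ and $0<\theta<\pi$. A regular axis and a non-degenerate Killing horizon of spherical topology are expressed by
\begin{equation}
N^2=(r-r_H)\hat N,\qquad R=\hat R\sin\theta,\label{H1}
\end{equation}
where $\hat N>0$, $\hat R>0$ and $\varpi$ are smooth for $r\ge r_H$, $0\le\theta\le\pi$. From asymptotic flatness we need only that, uniformly in $\theta$ as $r\to\infty$,
\begin{equation}
r\,\partial_r\ln N\to0,\qquad r\,\partial_r\ln R\to1,\qquad \frac{rR}{N}\,\partial_r\varpi\to0.\label{H2}
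\end{equation}
In this section a black hole is any spacetime satisfying (\ref{H1}) and (\ref{H2}). No field equations, energy conditions, reflection symmetry or orthogonal transitivity are required.

\subsection{The topological argument}

All the orbits we seek are zeros of the one-form
\begin{equation}
Z=d\ln N-\mu\,d\ln R+\nu\,\frac RN\,d\varpi,\qquad \mu>0,\quad \nu\in\mathbb R,
\end{equation}
whose associated vector is ${\bf Z}={\bf f}-\mu{\bf k}+2\nu{\bf h}$. Two facts about it will be used.

\medskip\noindent
(a) \emph{For $(\mu,\nu)$ in a compact subset of the half-plane $\mu>0$, all zeros of $Z$ lie inside a fixed compact rectangle, on which $Z$ has Brouwer degree $-1$.}

\smallskip\noindent
(b) \emph{Let $(\mu,\nu)$ depend continuously on $\lambda$ in an open interval $I$. Then the solutions $(\lambda,r,\theta)$ of $Z=0$ include a connected set on which $\lambda$ takes every value in $I$.}
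\medskip

To prove (a), note that $\partial_r\ln R=\partial_r\ln\hat R$. Eqs.(\ref{H1}) and (\ref{H2}) give, uniformly in $\theta$ and in the parameters,
\begin{equation}
Z_r=\frac{1}{2(r-r_H)}+O\big((r-r_H)^{-1/2}\big)\quad(r\to r_H),\qquad rZ_r\to-\mu\quad(r\to\infty).
\end{equation}
So there are $r_1<r_2$ such that $Z_r>0$ for $r\le r_1$ and $Z_r<0$ for $r\ge r_2$. For $r_1\le r\le r_2$,
\begin{equation}
Z_\theta=-\mu\cot\theta+O(1),
\end{equation}
which is negative for $\theta\le\varepsilon$ and positive for $\theta\ge\pi-\varepsilon$ if $\varepsilon$ is small. All zeros thus lie inside $[r_1,r_2]\times[\varepsilon,\pi-\varepsilon]$. On each side of this rectangle, the normal component of $(Z_r,Z_\theta)$ has the same sign as that of $(\frac12(r_1+r_2)-r,\;\theta-\frac\pi2)$. The linear homotopy between the two maps has no zero on the boundary, and the second map has degree $-1$.

Statement (b) is a form of the continuation principle of Leray and Schauder (see \cite{alex}), and we include the proof. By (a), the solution set is compact over compact subintervals of $I$. Adjoin two points $z_\pm$, one for each end of $I$, to obtain a compact Hausdorff space.

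Suppose this space were the union of disjoint closed sets $F_\pm\ni z_\pm$. By homotopy invariance, the degree of $Z$ around those zeros that belong to $F_-$ would be independent of $\lambda$. But it equals $-1$ near the lower end of $I$ and $0$ near the upper end. So $z_\pm$ cannot be separated, and in a compact Hausdorff space this means that they lie in one component.

By Zorn's lemma there is a minimal compact connected set $K$ containing both points. Suppose $K\setminus\{z_\pm\}$ were the union of disjoint non-empty open sets $O,O'$. By minimality, each of $K\setminus O$ and $K\setminus O'$ would split into two closed sets separating $z_-$ from $z_+$. The unions of corresponding pieces would then disconnect $K$. Hence $K\setminus\{z_\pm\}$ is connected. It projects onto $I$ because $K$ joins the two ends, and this proves (b).

\subsection{Orbits with vanishing second torsion}

Take $0<|v|<1$ and $\nu=\frac12(v+\mu/v)$. Comparing the coefficients of ${\bf f}$, ${\bf k}$ and ${\bf h}$ in eqs.(\ref{A}) and (\ref{W}), we find
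\begin{equation}
(\mu-v^2)\,{\bf W}-v(\mu-1)\,{\bf A}=v\,{\bf Z}.\label{key}
\end{equation}
At a zero of $Z$ with $\mu\ne v^2$ we therefore have ${\bf W}=c{\bf A}$, where $c/v=(\mu-1)/(\mu-v^2)$. As $\mu$ runs over the positive numbers other than $v^2$, this ratio takes every value outside $[1,v^{-2}]$. Together with (a) and eq.(\ref{tors}), this proves the following.

\medskip\noindent
{\bf (II)} \emph{Let $0<|v|<1$, and let $c$ be any real number with $c/v\notin[1,v^{-2}]$. Every black hole has a uniform circular orbit of speed $v$ on which ${\bf W}=c{\bf A}$. If $\kappa\neq0$ on this orbit, then}
\begin{equation}
\tau_2=0,\qquad \tau_1^2=c^2\kappa^2+T^2.
\end{equation}
\emph{The number of such orbits is odd whenever they are non-degenerate zeros of $Z$.}
\medskip

Under orthogonal transitivity $\tau_1=|c|\kappa$, so the ratio of precession to thrust can be prescribed along with the speed. We show in section 5.3 that the Schwarzschild spacetime realizes exactly these pairs $(v,c)$. The excluded interval therefore cannot be reduced.

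\subsection{The intrinsic equator}

Now put $\mu=1$ and $\nu=s$. The zeros of $Z$ are the critical points of
\begin{equation}
\frac NR+s\,\varpi .
\end{equation}
At such a point ${\bf f}-{\bf k}=-2s{\bf h}$. Eqs.(\ref{B}) and (\ref{W}) then give
\begin{equation}
\B=0,\qquad {\bf W}=(\cosh2\psi-s\sinh2\psi)\,{\bf h}.\label{eq}
\end{equation}
For $s=\pm1$ the circle is a light ring, since $\nabla_{n\pm m}(n\pm m)={\bf f}-{\bf k}\pm2{\bf h}=0$. For $|s|>1$ the vector ${\bf W}$ vanishes at the speed determined by
\begin{equation}
s=\coth2\psi=\frac{1+v^2}{2v},\label{sv}
\end{equation}
and each $v$ with $0<|v|<1$ corresponds to one such $s$. Applying (b) with $\lambda=s\in\mathbb R$ gives the first part of our main result.

\medskip\noindent
{\bf (III)} \emph{Every black hole has a connected set of circles on which $\B=0$. This set contains a light ring of each sense and, for every $0<|v|<1$, a uniform orbit of speed $v$ with ${\bf W}=0$. If the dragging decreases outwards, that is, $\partial_r\varpi<0$ for $r>r_H$ and $0\le\theta\le\pi$, the set extends from the horizon to infinity.}
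\medskip

To prove the last assertion, write
\begin{equation}
Z_r=\partial_r\ln\frac NR+s\,\frac RN\,\partial_r\varpi
\end{equation}
and consider zeros with $r$ in a compact subinterval of $(r_H,\infty)$. There $|\partial_r\varpi|$ is bounded away from zero, so $Z_r=0$ bounds $|s|R$. It follows that $Z_\theta=-\cot\theta+O(1)$ uniformly in $s$. Hence $\sin\theta$ is bounded away from zero, and $|s|$ is bounded. The zeros thus leave every compact range of $r$ as $|s|\to\infty$.

Let $r_1,r_2$ be the radii found in (a) for $s=0$. Since $\partial_r\varpi<0$, we have $Z_r<0$ for $r\ge r_2$ whenever $s\ge0$, and $Z_r>0$ for $r\le r_1$ whenever $s\le0$. So the zeros tend to the horizon as $s\to+\infty$ and to infinity as $s\to-\infty$. This completes the proof.

We call such a set an \emph{intrinsic equator}. Under orthogonal transitivity its orbits with ${\bf W}=0$ are non-precessing. By (I), the precession is also integrable on each of its circles for an arbitrary speed law. The spin turns about ${\bf h}\times E_3$ through the angle
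\begin{equation}
\Phi=|{\bf h}|\int(\cosh2\psi-s\sinh2\psi)\,d\tau.\label{Phieq}
\end{equation}
Where ${\bf h}\neq0$, the sense of precession can be reversed by a change of speed if $|s|>1$. If $|s|<1$ it cannot, and the rate never falls below $|{\bf h}|\sqrt{1-s^2}$. The light rings separate the two regimes.

\subsection{Geodesic motion}

For $(\mu,\nu)=(v^2,v)$ we have ${\bf A}=\gamma^2{\bf Z}$, so the zeros of $Z$ are circular geodesics.

\medskip\noindent
{\bf (IV)} \emph{For each sign of $v$, every black hole has a connected family of timelike circular geodesics that takes all speeds $0<|v|<1$ and accumulates at a light ring. If $\partial_rN>0$ for $r>r_H$ and $0\le\theta\le\pi$, the family extends to infinity. On each of these geodesics the precession rate is given by}
\begin{equation}
|\bOm|^2=\mathcal E+T^2.\label{geo}
\end{equation}

The family is supplied by (b) with $\lambda=v$. As $|v|\to1$ it stays in a compact rectangle by (a), and its limit points are light rings. If $\partial_rN>0$, then on any range $r_H<r\le r_3$ the term $\partial_r\ln N$ exceeds a positive multiple of $(r-r_H)^{-1}$. The other terms of $Z_r$ are $O(|v|(r-r_H)^{-1/2})$. The zeros therefore leave this range as $v\to0$.

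Finally, eqs.(\ref{A}) and (\ref{W}) give ${\bf W}-v{\bf A}={\bf h}-v{\bf k}$. When ${\bf A}=0$ we have ${\bf f}=v^2{\bf k}-2v{\bf h}$, and so $|{\bf W}|^2=|{\bf h}|^2+{\bf f}\cdot{\bf k}=\mathcal E$. This proves eq.(\ref{geo}), which generalizes the relation $\tau_1^2=M/r^3$ of the Kerr equator \cite{iv}.

\section{Particular Spacetimes}

The examples below are all orthogonally transitive.

\subsection{Kerr-Newman black hole}

Let $y=a\cos\theta$ and $\Sigma=r^2+y^2$. In Carter's frame, two legs of which span the Killing plane, the only non-zero Weyl scalar is \cite{gp}
\[
\Psi_2=-\frac{M(r+iy)-Q^2}{(r-iy)^3(r+iy)},
\]
and $|\B|=|{\rm Im}\,\Psi_2|$. Thus
\begin{equation}
|\B|=\frac{|y|}{\Sigma^3}\,\big|M(3r^2-y^2)-2Q^2r\big|.
\end{equation}
For $a^2+Q^2\le M^2$ and $r\ge M$, the last factor is at least $M(3M^2-2Q^2-a^2)>0$. Hence, for $a\ne0$, the precession outside the horizon is integrable for every speed law \emph{only} on the equatorial plane. Since ${\bf W}=0$ at any one speed implies $\B=0$, there are also no non-precessing circular orbits off that plane.

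\subsection{Kerr black hole}

Take $Q=0$, $0<a<M$ and $\theta=\pi/2$. With
\[
\Delta=r^2-2Mr+a^2,\qquad P=r^3+a^2r+2Ma^2,\qquad F=r\sqrt\Delta,
\]
we have $N/R=F/P$ and $\varpi=2Ma/P$. The two quantities entering eq.(\ref{Phieq}) are
\begin{align}
|{\bf h}|&=\frac{Ma(3r^2+a^2)}{r^2P},\\
s&=\frac1{2Ma}\Big(\frac{PF'}{P'}-F\Big)=\frac{r(r-M)P-2\Delta(r^3-Ma^2)}{2Ma(3r^2+a^2)\sqrt\Delta},
\end{align}
where a prime denotes $d/dr$. These give the precession for any speed law. Moreover,
\begin{equation}
s^2-1=\frac{rP^2\,[\,r(r-3M)^2-4Ma^2\,]}{4M^2a^2(3r^2+a^2)^2\Delta},\label{s2}
\end{equation}
and the bracket vanishes at the two light rings.

Here the non-precessing orbit of each speed is unique. To see this, put $w=r-M$ and $\delta=M^2-a^2$. The sign of $s'$ is that of
\begin{equation}
\Delta^{3/2}(F''P'-F'P'')=2a^2w\Delta-6r\Delta^2-r\delta(3r^2+a^2).
\end{equation}
For $r\ge3M$ this is negative, because $\Delta>a^2$ and $w<r$. For $r<3M$ and $|s|\ge1$, eq.(\ref{s2}) gives
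\[
4M\delta\ge4M^3-r(r-3M)^2=w^2(4M-r)>Mw^2 .
\]
Then $\Delta=w^2-\delta<3\delta$, so $2a^2w\Delta<6M^2w\delta<3r^3\delta$, and the sign is again negative. Thus $s'<0$ wherever $|s|\ge1$, and no such value is taken twice. With (III) and section 5.1, it follows that the Kerr exterior has exactly one non-precessing circular orbit for each $0<|v|<1$.

For $a=M$ the bracket in eq.(\ref{s2}) equals $(r-M)^2(r-4M)$. Then $|s|>1$ only for $r>4M$, where $s$ is negative. The extreme Kerr black hole therefore has no non-precessing orbit with $v>0$. Non-degeneracy of the horizon cannot be dropped from (II) or (III).

\subsection{Schwarzschild and Minkowski spacetimes}

Here ${\bf h}=0$, so every circle is integrable. Since $R\,d\phi=\sinh\psi\,d\tau$, eq.(\ref{Phi}) becomes, for a suitable orientation of the axis,
\begin{equation}
\Phi=\left[\frac{(1-3M/r)^2}{1-2M/r}\sin^2\theta+\cos^2\theta\right]^{1/2}\int\gamma\,d\phi.
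\end{equation}
On the equator with $r>3M$, the net advance in one revolution is $2\pi-\Phi$. For constant $\gamma$ this is the result of \cite{iv}, including the Fokker-De Sitter precession and, for $M=0$, the Thomas precession.

For $M>0$ and $0<|v|<1$, the equation ${\bf W}=c{\bf A}$ reads $(v-c){\bf f}=v(1-cv){\bf k}$. The vectors ${\bf f}$ and ${\bf k}$ are non-zero, and the two coefficients cannot vanish together. Hence ${\bf k}$ is radial, so that $\theta=\pi/2$, and
\begin{equation}
\frac{v(1-cv)}{v-c}=\frac{M}{r-2M}>0.
\end{equation}
This has a solution, necessarily unique, exactly when $c/v\notin[1,v^{-2}]$. The range in (II) is therefore optimal. The non-precessing orbits, $c=0$, all lie at $r=3M$, the radius singled out by Abramowicz and Prasanna \cite{ap}. In this case the intrinsic equator shrinks to a single circle.

\subsection{De Sitter and G\"odel universes}

In the static De Sitter region ${\bf h}=0$. In the G\"odel universe, where $\eta$ is spacelike, $N$, $R$ and $\varpi$ depend on one coordinate only. The same is true of the cylindrical vacuum metrics considered in \cite{iv}. In each case $\B=0$ by eq.(\ref{B}), and eq.(\ref{Phi}) gives the precession on every circle for every speed law.

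For a black hole in a De Sitter background, condition (\ref{H2}) may be replaced by a second, outer horizon of the form (\ref{H1}). Near it $Z_r\to-\infty$, so (a) and (b) remain true. Results (II) and (III) then hold as well, with the outer horizon in place of infinity.

\section{Conclusion}

The equatorial simplifications of the Frenet-Serret description do not depend on reflection symmetry. Under orthogonal transitivity, the fixed precession axis is due to the vanishing of one magnetic Weyl component, and this condition is necessary and sufficient for integrability at arbitrary speed. A non-degenerate horizon, a regular axis and asymptotic flatness force that component to vanish on a connected set passing through light rings of both senses. The same boundary conditions force the existence, at every non-zero speed, of non-precessing orbits, of circular geodesics, and of orbits with $\tau_2=0$ and any ratio $\tau_1/\kappa$ that occurs in the Schwarzschild spacetime. Without orthogonal transitivity these orbits persist, with an additional rotation of the spin about the direction of motion.

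The argument does not show that the intrinsic equator is unique or that it is a smooth curve, and it does not address the stability of the geodesics. It would be of interest to know which field equations or energy conditions secure these properties.

\end{document}
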